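\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\T}{\mathsf T}
\newcommand{\tV}{\mathrm V}
\newcommand{\tE}{\mathrm E}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Double ramification cycles and twisted modules]{Orbifold double ramification cycles and twisted modules}
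\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the double ramification cycle of any line bundle on a projective orbifold $X$ through the leading homogeneous part of the ordinary double ramification cycle. It follows that the rubber theories of all line bundles on $X$ come, in every genus, from a single family of local fields. The line bundle only selects a twisted module of the Heisenberg vertex algebra of Chen--Ruan cohomology. As an application, the descendant series of an elliptic bundle with multiple fibers is shown to be a modular transform of a twisted series of $X\times E$.
\end{abstract}

\maketitle

\section{Introduction}

Double ramification cycles (DR-cycles) originate in a problem of symplectic field theory \cite{EGH,El}: to determine the quantum Hamiltonians of the circle bundle of a line bundle $L\to X$. In algebraic geometry these Hamiltonians are the generating series of rubber invariants of $\PP(L\oplus\cO)$. For trivial $L$ they form the quantum DR hierarchy of Buryak--Rossi \cite{BR}. Its basic feature is \emph{locality}: each Hamiltonian is the integral of a differential polynomial.

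For nontrivial $L$, a local expression is known in genus zero, by Eliashberg--Givental--Hofer \cite{EGH} for manifolds and by Rossi \cite{Ro} for orbifold curves. In higher genus there is the recursion of Maulik--Pandharipande \cite{MP}. There are also graph sums, due to Janda--Pandharipande--Pixton--Zvonkine \cite{JPPZ1,JPPZ2} for manifolds and to Chen--Du--Wang \cite{CDW} for orbifolds (see also \cite{BHPSS,TY}). These compute the invariants one line bundle at a time. In this paper we start from the formula of \cite{CDW} and prove that the rubber theory is local in all genera, with local fields that do not depend on $L$.

To state the results, let $X$ be a projective orbifold, that is, a smooth proper Deligne--Mumford quotient stack over $\C$ with projective coarse space. Put $c=c_1(L)$. The ordinary cycle $\DR_g(a_1,\ldots,a_n)$ on $\M_{g,n}$ is a polynomial of degree at most $2g$ on the hyperplane $\sum a_i=0$ \cite{Pi,Sp}. Let $\Theta_g$ be its homogeneous part of degree $2g$, with $\Theta_0=1$. An argument $*$ stands for the weight determined by all the others. For a polynomial $\varphi$, let $Z_\theta[\varphi]$ be the sum $\varphi(\theta)+\varphi(\theta+1)+\cdots$ regularized by the Hurwitz zeta function:
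\begin{equation}\label{E zeta}
Z_\theta[w^j]=-\frac{B_{j+1}(\theta)}{j+1},
\end{equation}
where the $B_j$ are the Bernoulli polynomials.

Let $M$ be a moduli space of genus $g$ stable maps to $X$ with $n\ge1$ markings. Let $q_{m,k}\colon M_{m,k}\to M$ be the space obtained by choosing and normalizing $m$ nodes that do not disconnect the curve, and then adding $k$ markings. Let $\theta_1,\ldots,\theta_m$ be the ages of $L$ at the chosen nodes, and $c_1,\ldots,c_k$ the pullbacks of $c$ at the new markings.

\begin{theorem}[see Theorem \ref{T cycle}]\label{T intro1}
The DR-cycle of $(X,L)$ with contact orders $a_1,\ldots,a_n\in\Q$ is
\[
\sum_{m,k\ge0}\frac{(-1)^k}{2^m\,m!\,k!}\,(q_{m,k})_*\Big(\Theta_{g,m,k}\cdot c_1\cdots c_k\cap[M_{m,k}]^\vir\Big),
\]
where
\begin{multline}\label{E Theta-gmk}
\Theta_{g,m,k}=Z_{\theta_1}\cdots Z_{\theta_m}\Big[w_1\cdots w_m\,\frac{\partial^k}{\partial b_1\cdots\partial b_k}\Big|_{b=0}\\
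\Theta_{g-m}(*,a_2,\ldots,a_n,w_1,-w_1,\ldots,w_m,-w_m,b_1,\ldots,b_k)\Big]
\end{multline}
and $Z_{\theta_i}$ acts on $w_i$.
\end{theorem}

Our main result is the meaning of this formula. Integrating the classes $\Theta_g$ against the Gromov--Witten theory of $X$, with one descendant insertion $\psi^d\gamma$, gives differential polynomials $T_{\gamma,d}$ in a field $u$ with values in Chen--Ruan cohomology. They are elements of a Heisenberg vertex algebra, and they involve no line bundle. A line bundle $L$ defines a twisted module $Y^L$ of this algebra by the boundary condition
\begin{equation}\label{E boundary}
u(x+2\pi i)=e^{2\pi i\,\mathrm{age}(L)}\,u(x)-2\pi i\,c .
\end{equation}
Let $H^L_{\gamma,d}(x)$ be the generating series of rubber invariants of $(X,L)$ with one insertion $\psi^d\gamma$, summed over all genera, degrees and contact orders.

\begin{theorem}[see Theorem \ref{T local}]\label{T intro2}
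For every projective orbifold $X$ and every line bundle $L$,
\[
H^L_{\gamma,d}(x)=\sum_{j\ge0}\frac{x^j}{j!}\,Y^L\big(T_{\gamma\cup c^j,\,d-j},\,x\big).
\]
In particular, when $\gamma\cup c=0$, the Hamiltonian attached to $\psi^d\gamma$ is the zero mode of $T_{\gamma,d}$ in the module $Y^L$.
\end{theorem}

So the Hamiltonian system of a Seifert circle bundle is the quantum DR hierarchy of its base, with the boundary condition \eqref{E boundary} in place of periodicity. The series $H^L_{\gamma,d}$ for any one line bundle determines it for all the others.

Once the fields are independent of $L$, a twist along one cycle of a torus can be exchanged for a twist along the other. Suppose $L^N\cong\cO$, and let $W_L\to X$ be the associated bundle of elliptic curves $E$. If the stabilizers of $X$ act faithfully on $L$, then $W_L$ is a smooth variety with multiple fibers over the orbifold points. For a second $N$-torsion line bundle $L'$ we define traces $\mathcal Z_{L,L'}$. The series $\mathcal Z_{L,\cO}$ is a descendant Gromov--Witten series of $W_L$. The series $\mathcal Z_{\cO,L}$ is the corresponding trace for $X\times E$, with each twisted sector weighted by $e^{2\pi i\,\mathrm{age}(L)}$.

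\begin{theorem}[see Proposition \ref{P trace} and Theorem \ref{T modular}]\label{T intro3}
In every genus and degree, $\mathcal Z_{L,L'}$ is quasimodular of level $N$, and these series are permuted by $\mathrm{SL}_2(\Z)$. The transformation $\tau\mapsto-1/\tau$ takes $\mathcal Z_{L,\cO}$ to $\mathcal Z_{\cO,L}$.
\end{theorem}

When $X$ is a point, Theorem \ref{T intro1} is the zeta-regularized relation between $\DR_g$ and its leading part that appears in the work of Pixton \cite{Pi} and Bae--Molcho--Pixton \cite{BMP}. The transformation in \eqref{E boundary} is Iritani's Galois action \cite{Ir}. We describe twisted modules through their propagators, as Bakalov--Milanov do \cite{BM}. Theorem \ref{T intro3} is modelled on the modular invariance theorem of Dong--Li--Mason \cite{DLM}, and its last step uses the residue method of Oberdieck--Pixton \cite{OP}. All our statements concern algebraic rubber invariants of projective orbifolds. We do not compare them with an analytic construction of symplectic field theory.

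The plan is as follows. In \S\ref{S graphs} we study sums over weightings of a graph with fractional weights. In \S\ref{S cycles} we prove Theorem \ref{T intro1}, and in \S\ref{S modules} we deduce Theorem \ref{T intro2}. The application to elliptic bundles is in \S\ref{S elliptic}.

\section{Sums over fractional weightings}\label{S graphs}

This section is combinatorial. Its main results are Proposition \ref{P Wick}, which will remove the ages from the DR-cycle, and Lemma \ref{L affine}, which will remove the Chern class.

\subsection{Integral weightings}
Let $\Gamma=(\tV,\tE)$ be a connected graph with oriented edges and first Betti number $h^1$. For an edge $e$ from $v$ to $v'$ put $\dv e=\one_v-\one_{v'}$. For $w\in\Q^\tE$ put $\dv w=\sum w_e\dv e$. A \emph{degree} is a vector $\delta\in\Q^\tV$ with sum zero.

For an integral degree $\delta$ and a polynomial $P$ in the $w_e$, consider
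\[
\sum_{\substack{w\in\{0,\ldots,r-1\}^\tE\\ \dv w\equiv\delta \bmod r}}P(w).
\]
By \cite[Proposition $3''$]{JPPZ1}, for $r\gg1$ this is a polynomial in $r$ divisible by $r^{h^1}$. Divide by $r^{h^1}$, and let $\langle P\rangle_{\Gamma,\delta}$ be the constant term. By the divisibility, if $P$ also depends polynomially on $r$, we may set $r=0$ in $P$. The following rules are immediate.
\begin{itemize}
\item[(a)] If $P$ does not involve $w_e$, then $e$ may be contracted.
\item[(b)] If $e$ is separating, then $w_e$ may be replaced by the integer forced by $\dv w=\delta$.
\item[(c)] Suppose a vertex $y$ has $\delta_y=0$, one incoming edge $e_1$, and one outgoing edge $e_2\neq e_1$. Then we may put $w_{e_1}=w_{e_2}$ and erase $y$.
\end{itemize}
All brackets attached to a disconnected graph are defined to be zero. We write $\partial_e=\partial/\partial w_e$.

\begin{lemma}\label{L difference}
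For every edge $e$,
\begin{equation}\label{E difference}
\langle P(w+\one_e)\rangle_{\Gamma,\delta-\dv e}-\langle P\rangle_{\Gamma,\delta}
=\big\langle\partial_eP|_{w_e=0}\big\rangle_{\Gamma\setminus e,\delta}.
\end{equation}
Moreover, $\langle P\rangle_{\Gamma,\delta}$ is a polynomial in $\delta$.
\end{lemma}

\begin{proof}
The first bracket is computed by the same sum as the second, except that $w_e$ runs over $\{1,\ldots,r\}$. So the two sums differ by the sum of
\[
P|_{w_e=r}-P|_{w_e=0}=r\,\partial_eP|_{w_e=0}+O(r^2)
\]
over the weightings of $\Gamma\setminus e$. If $e$ is not separating, then $\Gamma\setminus e$ has first Betti number $h^1-1$, and \eqref{E difference} follows. If $e$ is separating, the sum is either empty for $r\gg1$ or divisible by $r^{h^1+1}$, and both sides vanish.

For polynomiality we use induction on $|\tE|$ and on $\deg P$. By \eqref{E difference}, the difference of $\delta\mapsto\langle P\rangle_{\Gamma,\delta}$ in the direction $\dv e$ is a combination of a bracket on $\Gamma\setminus e$ and a bracket of $P(w+\one_e)-P(w)$. Hence it is a polynomial. The vectors $\dv e$ generate the lattice of integral degrees, so the function itself is a polynomial.
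\end{proof}

The polynomiality is due to Pixton and Spelier \cite{Pi,Sp}. We use it to extend the bracket, together with (a)--(c) and \eqref{E difference}, to rational degrees.

\subsection{Fractional weightings}
For $\theta\in\Q^\tE$ define
\[
\langle P\rangle^\theta_{\Gamma,\delta}=\langle P(w+\theta)\rangle_{\Gamma,\delta-\dv\theta},
\qquad
[P]_{\Gamma,\delta}=\int_{[0,1]^\tE}\langle P\rangle^\theta_{\Gamma,\delta}\,d\theta .
\]
The first expression is a polynomial in $(\theta,\delta)$. When $\delta-\dv\theta$ is integral, it is the regularized sum over weightings with $w_e\in\theta_e+\{0,\ldots,r-1\}$. Equation \eqref{E difference} becomes
\begin{equation}\label{E difference2}
\langle P\rangle^{\theta+\one_e}_{\Gamma,\delta}-\langle P\rangle^\theta_{\Gamma,\delta}
=\big\langle\partial_eP|_{w_e=\theta_e}\big\rangle^\theta_{\Gamma\setminus e,\,\delta-\theta_e\dv e}.
\end{equation}

For $S\subseteq\tE$ put $\partial_S=\prod_{e\in S}\partial_e$ and $w_S=(w_e)_{e\in S}$. Let $Z_{\theta,S}$ apply $Z_{\theta_e}$ to the variable $w_e$ for each $e\in S$.

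\begin{prop}\label{P Wick}
We have
\[
\langle P\rangle^\theta_{\Gamma,\delta}=\sum_{S\subseteq\tE}(-1)^{|S|}\,Z_{\theta,S}\Big([\partial_SP]_{\Gamma\setminus S,\,\delta-\dv w_S}\Big),
\]
where $w_S$ is treated as a parameter inside the bracket.
\end{prop}

\begin{proof}
By \eqref{E zeta}, $Z_{t+1}[\varphi]-Z_t[\varphi]=-\varphi(t)$ and $\int_0^1Z_t[\varphi]\,dt=0$. Hence every polynomial $\varphi$ satisfies
\begin{equation}\label{E EM}
\varphi(t)=\int_0^1\varphi-Z_t\big[\varphi(w+1)-\varphi(w)\big],
\end{equation}
because the two sides have the same difference and the same integral. Apply \eqref{E EM} to $\langle P\rangle^\theta_{\Gamma,\delta}$ in each variable $\theta_e$. We get one term for each $S$, in which we take differences in the $\theta_e$ with $e\in S$ and integrate over the others. Repeated use of \eqref{E difference2} identifies it with the stated term.
\end{proof}

\begin{lemma}\label{L scaling}
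Let $P$ be homogeneous of degree $m$. Then $\langle P\rangle_{\Gamma,\delta}$ has degree at most $m$ in $\delta$, and its part of degree $m$ is $[P]_{\Gamma,\delta}$.
\end{lemma}

\begin{proof}
Let $\delta$ be integral. A weighting modulo $Nr$ of degree $N\delta$ can be written uniquely as $N(w+\theta)$, with $w_e\in\{0,\ldots,r-1\}$ and $\theta_e\in\frac1N\Z\cap[0,1)$. The condition on it is $\dv(w+\theta)\equiv\delta\bmod r$. Therefore
\[
N^{-m}\langle P\rangle_{\Gamma,N\delta}=N^{-h^1}\sum_\theta\langle P\rangle^\theta_{\Gamma,\delta},
\]
where $\theta$ runs over representatives of $H_1(\Gamma;\frac1N\Z/\Z)$.

If $\Gamma\setminus S$ is connected, this group surjects onto $(\frac1N\Z/\Z)^S$. The term $S$ of Proposition \ref{P Wick} depends only on the $\theta_e$ with $e\in S$, so its average is a Riemann sum over $[0,1]^S$. For $S\ne\varnothing$ this tends to zero as $N\to\infty$. Hence $N^{-m}\langle P\rangle_{\Gamma,N\delta}\to[P]_{\Gamma,\delta}$.
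\end{proof}

\subsection{The Gaussian weight}
Attach a variable $\ell_e$, called the length, to each edge, and take $P=\exp(-\frac12\sum\ell_ew_e^2)$. Put
\[
F^\theta_\Gamma(\delta)=\langle P\rangle^\theta_{\Gamma,\delta},\qquad
F_\Gamma(\delta)=\langle P\rangle_{\Gamma,\delta},\qquad
\bar F_\Gamma(\delta)=[P]_{\Gamma,\delta}.
\]
These are power series in the lengths. In computing them, $-w_e^2$ may be replaced by $w_e(r-w_e)$. In particular $F_\Gamma$ does not depend on the orientations.

By Lemma \ref{L scaling}, $\bar F_\Gamma$ consists of those terms of $F_\Gamma$ whose degree in $\delta$ is twice their degree in $\ell$. So $\bar F_\Gamma$ is also independent of the orientations, and it obeys (a)--(c). Proposition \ref{P Wick} reads
\begin{equation}\label{E Wick-F}
F^\theta_\Gamma(\delta)=\sum_{S}Z_{\theta,S}\Big(\prod_{e\in S}\ell_e\,w_e\,e^{-\ell_ew_e^2/2}\cdot\bar F_{\Gamma\setminus S}(\delta-\dv w_S)\Big).
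\end{equation}

\begin{lemma}\label{L affine}
Fix a vertex $v_1$ and an edge $e$ of $\Gamma$. Let $\Gamma'$ be obtained by subdividing $e$, at a new vertex $y$, into consecutive edges $e_1,e_2$ of lengths $s$ and $\ell_e-s$. Then
\[
\bar F_{\Gamma'}(\delta+b\one_{v_1}-b\one_y)=\bar F_\Gamma(\delta)+b\,G+O(b^2),
\]
where $G$ has degree at most one in $s$.
\end{lemma}

\begin{proof}
It suffices to prove this for $F$, and then pass to the terms of top degree in $(\delta,b)$. Let $v'$ be the head of $e$, and put $\delta'=\delta+b\one_{v_1}-b\one_y$.

First take $\theta=-b\one_{e_2}$. Then $\delta'-\dv\theta$ vanishes at $y$. By (c), $F^\theta_{\Gamma'}(\delta')$ is a bracket on $\Gamma$, of degree $\delta+b\one_{v_1}-b\one_{v'}$, in which the edge $e$ carries the factor
\[
e^{-sw_e^2/2-(\ell_e-s)(w_e-b)^2/2}=e^{-\ell_ew_e^2/2}\big(1+b(\ell_e-s)w_e+O(b^2)\big).
\]
So $F^\theta_{\Gamma'}(\delta')$ has the required form.

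Next, by \eqref{E difference2} and \eqref{E EM},
\[
F_{\Gamma'}(\delta')-F^\theta_{\Gamma'}(\delta')=(Z_0-Z_{-b})\Big[(\ell_e-s)\,w\,e^{-(\ell_e-s)w^2/2}\,F_{\Gamma'\setminus e_2}(\delta'-w\dv e_2)\Big].
\]
Since $Z_0-Z_{-b}=O(b)$, modulo $b^2$ we may put $b=0$ inside the square brackets. In $\Gamma'\setminus e_2$ the vertex $y$ is a leaf, and the weight forced on $e_1$ is then $w$. By (a) and (b), the expression in square brackets becomes
\[
(\ell_e-s)\,w\,e^{-\ell_ew^2/2}\,F_{\Gamma\setminus e}(\delta-w\dv e).
\]
This also has degree at most one in $s$.
\end{proof}

\section{Double ramification cycles with orbifold targets}\label{S cycles}

We first write the formula of Chen--Du--Wang in the notation of \S\ref{S graphs}. We then remove from it the ages, and after that the line bundle. All cycles have rational coefficients.

\subsection{Piecewise polynomials}
Let $\pi\colon C\to B$ be a family of prestable curves of genus $g$, with markings $x_1,\ldots,x_n$, over a Deligne--Mumford stack of finite type. For a prestable graph $\Gamma$, let $j_\Gamma\colon B_\Gamma\to B$ be the base change of the gluing map $\mathfrak M_\Gamma\to\mathfrak M_{g,n}$ of stacks of prestable curves. Let $j_\Gamma^!$ be its Gysin map.

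A \emph{piecewise polynomial} $f$ assigns to each geometric point of $B$ a polynomial in the lengths $\ell_e$ of its nodes. It must be compatible with generization, under which the lengths of the smoothed nodes become zero. We allow power series, degree by degree.

On $B_\Gamma$, keep the monomials of $f$ that involve exactly the edges of $\Gamma$, and divide them by $\prod_{e\in\tE(\Gamma)}\ell_e$. Call the result $f^\circ_\Gamma$. The class of $f$ is the operator
\[
\Phi(f)=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\,j_{\Gamma*}\Big(f^\circ_\Gamma\big|_{\ell_e=-\psi_h-\psi_{h'}}\cap j_\Gamma^!(\cdot)\Big),
\]
where $h,h'$ are the halves of $e$. We use two standard properties; see \cite{HS,HMPPS}.
\begin{itemize}
\item[($\Phi$1)] $\Phi$ is a ring homomorphism. It commutes with pullback along logarithmic morphisms, such as stabilization and forgetting a marking.
\item[($\Phi$2)] Let $f$ be a piecewise polynomial on $B_\Gamma$, where the edges of $\Gamma$ have classes $-\psi_h-\psi_{h'}$. Then $j_{\Gamma*}(\Phi(f)\cap j_\Gamma^!(\cdot))$ is the class of the function obtained by summing $f\prod_{e\in\tE(\Gamma)}\ell_e$ over the fibers of $j_\Gamma$.
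\end{itemize}

Let $c$ be the Chern class of a $\Q$-line bundle on $C$, and let $a\in\Q^n$ satisfy $\sum a_i=\deg c$. Put $\xi=c-\sum a_i[x_i]$, and let $\delta$ be the multidegree of $\xi$ on the fibers. Then
\begin{equation}\label{E xi2}
-\tfrac12\pi_*(\xi^2)=-\tfrac12\pi_*(c^2)+\sum_i\big(a_i\,x_i^*c+\tfrac12a_i^2\psi_i\big).
\end{equation}
By rule (a), $F(\delta)$ and $\bar F(\delta)$ are piecewise polynomials. Define
\[
\T(C,c,a)=e^{-\pi_*(\xi^2)/2}\,\Phi\big(\bar F(\delta)\big).
\]

\begin{lemma}\label{L stabilize}
For $n\ge1$, the codimension $g$ part of $\T(C,0,a)$ is the pullback of $\Theta_g(a)$ under stabilization. For $g=0$ it is $1$.
\end{lemma}

\begin{proof}
The case $g=0$ is clear. On $\M_{g,n}$, Pixton's formula \cite{JPPZ1} says that the codimension $g$ part of $e^{\sum a_i^2\psi_i/2}\,\Phi(F(\delta))$ is $\DR_g(a)$.

This expression commutes with stabilization, by ($\Phi$1) and (a)--(c). Indeed, unmarked rational trees carry weight zero, and a chain of bivalent rational components enters only through its total length. A contracted path of total length $s$ leading to $x_i$ multiplies $F$ by $e^{-a_i^2s/2}$. It also adds $\Phi(s)$ to $\psi_i$, and these two changes cancel. Finally, take the terms of degree $2g$ in $a$ and use Lemma \ref{L scaling}.
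\end{proof}

\subsection{The formula of Chen--Du--Wang}
Let $M$ be the moduli space of genus $g$, degree $\beta$ stable maps to $X$ with $n\ge1$ markings in given twisted sectors. Virtual classes are normalized as in \cite{CDW}, so that the gluing axiom holds with the orbifold Poincar\'e pairing. Let $C\to M$ be the coarse universal curve. All $\psi$-classes and strata refer to $C$. A power of the pullback of $L$ descends to $C$, and we again write $c$ for the resulting rational class.

Let $a\in\Q^n$ have sum $c\cdot\beta$, with $a_i$ congruent modulo $\Z$ to the age of $L$ at the $i$-th marking. Positive weights are contact orders with the zero section of $\PP(L\oplus\cO)$, and negative weights give contact orders with the infinity section. Markings of weight zero are interior. The cycle $\DR_{g,a,\beta}(X,L)\in H_*(M)$ is the pushforward of the virtual class of rubber maps.

For an oriented edge $e$, let $\theta_e\in[0,1)$ be the age of $L$ on the branch at the tail of $e$. By orbifold Riemann--Roch, $\delta-\dv\theta$ is integral.

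\begin{theorem}[{\cite[end of \S3.2]{CDW}}; see also \cite{TY}]\label{T CDW}
The cycle $\DR_{g,a,\beta}(X,L)$ is the cap product of $[M]^\vir$ with the codimension $g$ part of
\begin{equation}\label{E CDW}
e^{-\pi_*(\xi^2)/2}\,\Phi\big(F^\theta(\delta)\big).
\end{equation}
\end{theorem}

To compare with the graph sum in \cite{CDW}, note that \eqref{E xi2} gives its vertex and leg factors. If one half of an edge has weight $w\in\theta_e+\{0,\ldots,r-1\}$, the product of the two weights on that edge is $w(r-w)$. The edge factor is then $(e^{\ell_ew(r-w)/2}-1)/\ell_e$ at $\ell_e=-\psi_h-\psi_{h'}$, and one takes the constant term in $r$.\footnote{Two graph sums are displayed in \cite{CDW}, with opposite overall signs. We use the one written for $L$, which equals $1$ in genus zero and specializes to the formula of \cite{JPPZ2}.}

\subsection{Removing the ages}
Let $j_m\colon M_m\to M$ be the base change of $\mathfrak M_{g-m,n+2m}\to\mathfrak M_{g,n}$. Let $C_m\to M_m$ be the partially normalized curve. The age $\theta_i\in[0,1)$ of $L$ at the first branch of the $i$-th node is locally constant on $M_m$.

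\begin{prop}\label{P ages}
The class \eqref{E CDW} equals
\[
\sum_{m\ge0}\frac1{2^mm!}\,j_{m*}\Big(Z_{\theta_1}\cdots Z_{\theta_m}\big[w_1\cdots w_m\,\T(C_m,c,(a,w_1,-w_1,\ldots,w_m,-w_m))\big]\cap j_m^!(\cdot)\Big).
\]
\end{prop}

\begin{proof}
The class $c$ has the same restriction to the two branches of a node. So by \eqref{E xi2}, the exponential factor of $\T(C_m,\ldots)$ is the pullback of $e^{-\pi_*(\xi^2)/2}$ times the class of $\prod_ie^{-\ell_iw_i^2/2}$. If $S$ is the set of normalized nodes, the multidegree on $C_m$ is $\delta-\dv w_S$.

By ($\Phi$2), the sum is therefore $e^{-\pi_*(\xi^2)/2}$ times the class of the right side of \eqref{E Wick-F}, with each term averaged over the orderings and orientations of $S$. This average changes nothing. Reversing an edge replaces $(w,\theta)$ by $(-w,\{-\theta\})$, and $B_j(\{-\theta\})=(-1)^jB_j(\theta)$ for $j\ge2$.
\end{proof}

\subsection{Removing the line bundle}
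We return to a general family $\pi\colon C\to B$ with $n\ge1$. Let $C'\to C$ be the family obtained by adding a marking $y$ at the given point of $C$, and inserting a rational component when that point is special. We pull $c$ back to $C'$. In the dual graph, $y$ may sit on an old vertex, or subdivide an edge, or sit with some $x_i$ at the end of a new edge. In the last case we call the new length $s_i$, so that $\Phi(s_i)=[x_i]$.

\begin{lemma}\label{L projection}
Let $G$ be a piecewise polynomial for $C'\to C$. Suppose that $G$ is independent of the $s_i$, and has degree at most one in the position of $y$ along each edge. Let $G(v)$ be its value when $y$ sits on $v$. Then
\[
\pi_*\big(c\cdot\Phi(G)\cap\pi^*(\cdot)\big)=\Phi\Big(\sum_v\deg(c|_v)\,G(v)\Big).
\]
\end{lemma}

\begin{proof}
Let $C_{\Gamma,v}\to B_\Gamma$ be the curve attached to a vertex $v$ of $\Gamma$. It is open and closed in the stratum of $C$ given by $\Gamma$ with $y$ placed on $v$. Pull the class of $G(v)^\circ_\Gamma$ back to $C_{\Gamma,v}$, push it forward to $C$, and sum over $(\Gamma,v)$ with weights $1/|\mathrm{Aut}\,\Gamma|$.

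By ($\Phi$1) and ($\Phi$2), the result is the class of a piecewise polynomial $\tilde G$ that is independent of the $s_i$. At a vertex, the sum sorts the monomials of $G(v)$ by the edges they involve, so $\tilde G(v)=G(v)$. Suppose $y$ divides $e$ into lengths $s$ and $\ell_e-s$. Then each summand depends on $s$ through at most one factor $s$ or $\ell_e-s$. So $\tilde G$ is affine along the edges, and hence $\tilde G=G$.

Now multiply by $c$ and push forward along each $C_{\Gamma,v}\to B_\Gamma$. This produces the factor $\deg(c|_v)$.
\end{proof}

\begin{prop}\label{P derivative}
We have
\[
\frac{d}{dt}\T\big(C,tc,(*,a_2,\ldots,a_n)\big)
=-\pi_*\Big(c\cdot\frac{\partial}{\partial b}\Big|_{b=0}\T\big(C',tc,(*,a_2,\ldots,a_n,b)\big)\cap\pi^*(\cdot)\Big).
\]
\end{prop}

\begin{proof}
Put $a_1=t\deg c-\sum_{i\ge2}a_i$ and $\xi=tc-\sum a_i[x_i]$. Then $\dot\xi=c-(\deg c)[x_1]$. On $C'$, the weights of $x_1$ and $y$ are $a_1-b$ and $b$, and the cotangent class at $x_i$ is $\pi^*\psi_i+[x_i]$. By \eqref{E xi2}, the exponent in $\T(C',\ldots)$ is
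\[
-\tfrac12\pi^*\pi_*(\xi^2)+\tfrac12\sum_ia_i^2[x_i]+b\big(tc-a_1[x_1]-\pi^*x_1^*\xi\big)+O(b^2).
\]

By rules (a) and (b) and Lemma \ref{L affine}, the piecewise polynomial in $\T(C',\ldots)$ is
\[
\exp\Big(-\tfrac12\sum_ia_i^2s_i-b\sum_{i\ge2}a_is_i\Big)\big(\bar F(\delta)+bG\big)+O(b^2),
\]
where $G$ satisfies the hypotheses of Lemma \ref{L projection}. If $v_1$ is the vertex carrying $x_1$, then $G(v)$ is the derivative of $\bar F$ at $\delta$ in the direction $\one_{v_1}-\one_v$.

Multiplying the two factors, the coefficient of $b$ is
\[
\pi^*e^{-\pi_*(\xi^2)/2}\Big((\xi-\pi^*x_1^*\xi)\,\pi^*\Phi(\bar F(\delta))+\Phi(G)\Big).
\]
Multiply by $c$ and push forward. For the first term,
\[
\pi_*\big(c\,(\xi-\pi^*x_1^*\xi)\big)=\pi_*(\dot\xi\,\xi)=-\frac{d}{dt}\Big(-\tfrac12\pi_*(\xi^2)\Big).
\]
For the second, we use Lemma \ref{L projection} and $\sum_v\deg(c|_v)\,G(v)=-\frac d{dt}\bar F(\delta)$. The two terms add up to $-\frac{d}{dt}\T$.
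\end{proof}

\subsection{The formula}
Let $\pi_k\colon M_{m,k}\to M_m$ be obtained by adding a marking to $C_m$ a total of $k$ times. Put $q_{m,k}=j_m\pi_k$ and $[M_{m,k}]^\vir=\pi_k^*j_m^![M]^\vir$. Let $c_i$ be the pullback of $c$ at the $i$-th new marking.

\begin{theorem}\label{T cycle}
With $\Theta_{g,m,k}$ as in \eqref{E Theta-gmk},
\[
\DR_{g,a,\beta}(X,L)=\sum_{m=0}^g\sum_{k=0}^{2g-2m}\frac{(-1)^k}{2^m\,m!\,k!}\,(q_{m,k})_*\Big(\Theta_{g,m,k}\cdot c_1\cdots c_k\cap[M_{m,k}]^\vir\Big).
\]
\end{theorem}

\begin{proof}
We start from Theorem \ref{T CDW} and Proposition \ref{P ages}. In each codimension, $\T(C_m,tc,(*,\ldots))$ is a polynomial in $t$ and the weights. Expand its value at $t=1$ by Taylor's formula at $t=0$.

Apply Proposition \ref{P derivative} $k$ times. It shows that the $k$-th derivative at $t=0$ is the pushforward from $M_{m,k}$ of $(-1)^kc_1\cdots c_k\,\partial_{b_1}\cdots\partial_{b_k}\T|_{b=0}$, where $\T$ is now formed with the class $0$. The codimension $g$ part of the result involves only the codimension $g-m$ part of this $\T$. By Lemma \ref{L stabilize}, that part is $\Theta_{g-m}$.
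\end{proof}

\begin{coro}
Among line bundles with given ages on all twisted sectors, $\DR_{g,a,\beta}(X,L)$ is a polynomial of degree at most $2g$ in $(a,c_1(L))$.
\end{coro}

\section{Rubber invariants and twisted modules}\label{S modules}

In this section we interpret Theorem \ref{T cycle} as a statement about local fields. The regularized sums become a change of normal ordering, and the extra markings become a shift of the field.

\subsection{Generating series}
Let $\mathcal H$ be the Chen--Ruan cohomology of $X$, with orbifold Poincar\'e pairing $\eta$. Koszul signs for odd classes are understood throughout. Choose a basis $e_\mu$ in which each vector lies in one twisted sector, and let $\theta_\mu\in[0,1)$ be the age of $L$ on that sector. Introduce variables $p^\mu_a$ for $a\in\theta_\mu+\Z$, and put $p_a=\sum p_a^\mu e_\mu$. We now number the markings $0,\ldots,n$.

For $\gamma\in\mathcal H$ and $d\ge0$, the rubber series is
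\[
H^L_{\gamma,d}(x)=\sum_{g,n,\beta}\frac{\hbar^gQ^\beta}{n!}\sum_{a_0+\cdots+a_n=c\cdot\beta}e^{-a_0x}\int_{\DR_{g,a,\beta}(X,L)}\psi_0^d\,\ev_0^*\gamma\prod_{i=1}^n\ev_i^*p_{a_i}.
\]
The part with $a_0=0$ is the Hamiltonian $\bar H^L_{\gamma,d}$. In it, the descendant sits at an interior marking.

Next introduce variables $u_j=\sum u_j^\mu e_\mu$ for $j\ge0$. Let $V$ be the space of series in $\hbar$ and $Q$ whose coefficients are polynomials in $u_1,u_2,\ldots$ over $\C[[u_0]]$. Write
\[
\Theta_g(*,a_1,\ldots,a_n)=\sum_j\Theta_g^j\,a_1^{j_1}\cdots a_n^{j_n},
\]
and define
\[
T_{\gamma,d}=\sum_{g,n,\beta}\frac{\hbar^gQ^\beta}{n!}\sum_j\int_{[\M_{g,n+1}(X,\beta)]^\vir}\Theta_g^j\;\psi_0^d\,\ev_0^*\gamma\prod_{i=1}^n\ev_i^*u_{j_i}\ \in V.
\]
These elements do not depend on $L$.

Unstable terms are omitted from both series. We account for them by setting
\[
T_{\gamma,-1}=\eta(\gamma,u_0),\qquad H^L_{\gamma,-1}=\sum_a\eta(\gamma,p_a)e^{ax},\qquad T_{\gamma,-2}=H^L_{\gamma,-2}=\eta(\gamma,1).
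\]
Both series are zero for $d<-2$.

\subsection{The twisted module}
Impose the relations
\[
[p^\mu_a,p^\nu_b]=\hbar\,a\,\eta^{\mu\nu}\delta_{a+b,0}.
\]
We read a series in the $p_a^\mu$ as a normally ordered operator, with the modes $a>0$ on the right. The field
\[
u^L(x)=\sum_ap_ae^{ax}-x\,c
\]
satisfies \eqref{E boundary}. The contraction of its components $\mu,\nu$ at points $x,y$ is $\hbar\eta^{\mu\nu}$ times
\begin{equation}\label{E propagator}
\sum_{0<a\in\theta_\mu+\Z}a\,e^{at}=\frac d{dt}\frac{e^{\theta_\mu t}}{1-e^t}=\frac1{t^2}+\sum_{j\ge0}Z_{\theta_\mu}[w^{j+1}]\,\frac{t^j}{j!},\qquad t=x-y.
\end{equation}
The singular part $\hbar\eta^{\mu\nu}/t^2$ is the same for every $L$. It is the operator product that makes $V$ a (completed) Heisenberg vertex algebra.

The field $Y^L(f,x)$ of an element $f\in V$ is defined by point splitting. One substitutes derivatives of $u^L$ at distinct points, subtracts the contractions $\hbar\eta^{\mu\nu}/t^2$, and lets the points collide. By Wick's theorem and \eqref{E propagator}, the result is
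\begin{equation}\label{E Y}
Y^L(f,x)=\big(e^{\Delta_L}f\big)\Big|_{u_j=\partial_x^ju^L(x)},
\end{equation}
where
\[
\Delta_L=\frac\hbar2\sum_{\mu,\nu,i,j}\eta^{\mu\nu}\,Z_{\theta_\mu}\big[w\cdot w^i(-w)^j\big]\frac{\partial^2}{\partial u_i^\mu\,\partial u_j^\nu}.
\]
The reader may take \eqref{E Y} as the definition, with $x$ a formal variable.

\begin{theorem}\label{T local}
For all $\gamma$ and $d$,
\[
H^L_{\gamma,d}(x)=\sum_{j\ge0}\frac{x^j}{j!}\,Y^L\big(T_{\gamma\cup c^j,\,d-j},\,x\big).
\]
\end{theorem}

\begin{proof}
Let $D_j$ be the derivative with respect to $u_j$ in the direction $c$. Let $\epsilon$ be the substitution $u_j\mapsto\sum_aa^jp_ae^{ax}$, and let $\kappa$ be the substitution $Q^\beta\mapsto Q^\beta e^{-x\,c\cdot\beta}$.

\emph{Step 1.} We claim that
\begin{equation}\label{E step1}
H^L_{\gamma,d}(x)=\epsilon\,\kappa\,e^{\Delta_L-D_1}\,T_{\gamma,d}.
\end{equation}
This is clear for $d<0$. For $d\ge0$, insert Theorem \ref{T cycle} into $H^L_{\gamma,d}$, with the weight $*$ at the marking $0$. The gluing axiom turns each of the $m$ nodes into two markings with insertion $\sum\eta^{\mu\nu}e_\mu\otimes e_\nu$ and weights $w,-w$. By the forgetful axiom, the $k$ new points become untwisted markings with insertion $c$.

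The class $\psi_0$ in these integrals is pulled back along $\pi_k$, and we must compare it with the true $\psi_0$. The difference is a sum of divisors on which the marking $0$ and a nonempty set $J$ of new markings lie on a contracted rational tail. On such a divisor, $\Theta_{g-m}$ restricts to the same class on the rest of the curve, with the total weight of the tail placed at the node. That total weight does not depend on $b_i$ for $i\in J$. So $\Theta_{g,m,k}$ restricts to zero, and we may use the true $\psi_0$.

Now compare with the right side of \eqref{E step1}. The operator $\Delta_L$ inserts a pair of markings, applies $Z_{\theta_\mu}[w\,\cdot\,]$ to their weights, and multiplies by $\hbar/2$. The operator $D_1$ inserts $c$ and extracts the linear term in its weight. Hence the term $(m,k)$ of Theorem \ref{T cycle} gives $\Delta_L^m(-D_1)^kT_{\gamma,d}/(m!\,k!)$. No unstable spaces occur on either side, because $\Theta_0$ is constant. Finally, $\epsilon\kappa$ supplies the factor $e^{(a_1+\cdots+a_n-c\cdot\beta)x}=e^{-a_0x}$. This proves \eqref{E step1}.

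\emph{Step 2.} The class $\Theta_g(a,0)$ is the pullback of $\Theta_g(a)$. So the divisor equation holds in the form
\[
D_0T_{\gamma,d}=\partial_cT_{\gamma,d}+T_{\gamma\cup c,\,d-1},\qquad \partial_cQ^\beta=(c\cdot\beta)\,Q^\beta .
\]
Here the conventions for $d<0$ supply the exceptional terms. Exponentiating,
\[
e^{-xD_0}T_{\gamma,d}=\sum_j\frac{(-x)^j}{j!}\,\kappa\,T_{\gamma\cup c^j,\,d-j}.
\]

By \eqref{E Y}, $Y^L(f,x)=\epsilon\,e^{\Delta_L-D_1-xD_0}f$. Together with \eqref{E step1}, this gives
\[
Y^L(T_{\gamma,d},x)=\sum_j\frac{(-x)^j}{j!}\,H^L_{\gamma\cup c^j,\,d-j}(x).
\]
Inverting this triangular relation proves the theorem.
\end{proof}

For $L=\cO$, the series $H^L_{\gamma,d}$ are the quantum DR densities of \cite{BR}, written with descendants and without Hodge classes.

\begin{coro}
For any line bundles $L$ and $L'$ on $X$, the series $H^L_{\gamma,d}(x)$ determines $H^{L'}_{\gamma,d}(x)$.
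\end{coro}

\begin{proof}
In \eqref{E step1}, $\kappa$ and $e^{\Delta_L-D_1}$ are invertible. The substitution $\epsilon$ is injective, since a polynomial is determined by its values on a coset of $\Z^n$. So $H^L_{\gamma,d}$ determines $T_{\gamma,d}$. Now apply \eqref{E step1} to $L'$.
\end{proof}

\begin{example}\label{Ex vacuum}
Consider the coefficient of $\hbar Q^0$ in $H^L_{1,0}$ at $p=0$. Since $\Theta_1(0)=0$, it comes from $\Delta_L$ applied to $\frac12\eta(u_0,u_0)$. It equals $-\frac14\str_{\mathcal H}B_2(\theta)$, the vacuum energy of the twisted module.

For $X=B\mu_N$ and $L$ the standard character, this is $-1/(24N)$. The same number is obtained directly by integrating $-\lambda_1$ over the component of trivial covers in $\M_{1,1}(B\mu_N)$.
\end{example}

\section{Elliptic bundles with multiple fibers}\label{S elliptic}

In this section we use the independence of $T_{\gamma,d}$ from $L$ to compare the Gromov--Witten theories of different spaces.

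\subsection{Notations and the result}
Let $L$ and $L'$ be line bundles with trivial $N$-th powers, so that their rational Chern classes vanish. Write $\theta_\mu$ and $\theta'_\mu$ for their ages. Let $\mathcal F_L$ be the Fock space generated by the $p_a^\mu$ with $a<0$, on which the $p_0^\mu$ act by zero. The energy operator $\mathsf E$ gives $p_a^\mu$ the degree $-a$. The operator $\sigma_{L'}$ multiplies $p_a^\mu$ by $e^{2\pi i\theta'_\mu}$.

Fix $\gamma_1,\ldots,\gamma_k\in H^*(X)$ and $d_1,\ldots,d_k\ge0$. With $q=e^{2\pi i\tau}$, define
\[
\mathcal Z_{L,L'}=\frac{\str_{\mathcal F_L}\big(\sigma_{L'}\,q^{\mathsf E}\,\bar H^L_{\gamma_1,d_1}\cdots\bar H^L_{\gamma_k,d_k}\big)}{\str_{\mathcal F_L}\big(\sigma_{L'}\,q^{\mathsf E}\big)} .
\]

Let $\tilde X\to X$ be the $\mu_N$-torsor defined by a trivialization of $L^N$. Embed $\mu_N$ in an elliptic curve $E$, and put $W_L=\tilde X\times^{\mu_N}E$. Let $\omega\in H^2(W_L)$ be $1/N$ times the class of the multisection $\tilde X\times^{\mu_N}\mu_N$. We write $\langle\cdots\rangle^\bullet$ for the series of disconnected invariants of $W_L$. In it, a curve of genus $g$, class $\beta$ in $X$ and $\omega$-degree $e$ has weight $\hbar^{g-1}Q^\beta q^e$.

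\begin{prop}\label{P trace}
We have
\[
\mathcal Z_{L,\cO}=\hbar^k\,\big\langle\tau_{d_1}(\omega\gamma_1)\cdots\tau_{d_k}(\omega\gamma_k)\big\rangle^\bullet\big/\langle\ \rangle^\bullet.
\]
\end{prop}

\begin{proof}
Degenerate $E$ to a cycle of $2m$ rational curves, with $2m>k$ and with $\mu_N$ in the identity component. Then $W_L$ degenerates to a cycle of copies of $\PP(L\oplus\cO)$. Represent the $i$-th factor $\omega$ by a translate of the multisection that meets only the $i$-th copy. There it restricts to the class of the zero section.

Apply the degeneration formula \cite{AF,CLSZ} to the unions of the even and of the odd copies. A node of contact order $a$ has the factor $\hbar\,a\,\eta^{\mu\nu}$. So the series is the supertrace on $\mathcal F_L$ of $q^{\mathsf E}$ times a product of operators, one for each copy of $\PP(L\oplus\cO)$ relative to its two sections.

Consider first a connected curve with no interior marking. If its projection to $X$ has stable type, its invariants vanish, since localization along the fibers produces only negative powers of the equivariant parameter. Otherwise it is a rational cover of a fiber with two contact points. These covers give the identity operator \cite[\S3.2.1]{CDW}.

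Now consider the connected curve that carries the $i$-th marking. By rigidification \cite[\S4.3.1]{CDW}, the insertion of the zero section turns its invariants into rubber invariants. The $\psi$-class at an interior marking is pulled back from the moduli space of maps to $X$, because the component carrying it stays stable. So the $i$-th operator is $\hbar^{-1}\bar H^L_{\gamma_i,d_i}$.
\end{proof}

Let $\mathrm{QM}(N)$ be the ring obtained by adjoining the Eisenstein series $E_2$ to the modular forms of all weights for $\Gamma(N)$. The group $\mathrm{SL}_2(\Z)$ acts on it, by the slash operators on modular forms and trivially on $E_2$. Let $\mathbf S$ and $\mathbf T$ be its generators $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+1$, with automorphy factors $\tau$ and $1$.

\begin{theorem}\label{T modular}
Each coefficient of $\hbar^gQ^\beta$ in $\mathcal Z_{L,L'}$ lies in $\mathrm{QM}(N)$, and
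\[
\mathcal Z_{L,L'}\,|\,\mathbf S=\mathcal Z_{(L')^{-1},\,L},\qquad
\mathcal Z_{L,L'}\,|\,\mathbf T=\mathcal Z_{L,\,L^{-1}\otimes L'}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{T modular}}

\subsubsection{Propagators}
For $\chi=(\theta,\theta')\in(\frac1N\Z/\Z)^2$ and $|q|<|e^t|<1$, put
\[
\wp_\chi(t)=\sum_{0\ne a\in\theta+\Z}\frac{a\,e^{at}}{1-e^{-2\pi i\theta'}q^a},
\qquad
A(t)=\sum_{0\ne a\in\Z}\frac{e^{at}}{1-q^a}.
\]
These classical functions (see \cite[\S4]{DLM}) extend meromorphically, with poles only on the lattice $2\pi i(\Z+\Z\tau)$. The polar part of $\wp_\chi$ at $0$ is $1/t^2$. Translation by $2\pi i$ multiplies $\wp_\chi$ by $e^{2\pi i\theta}$, and translation by $2\pi i\tau$ multiplies it by $e^{2\pi i\theta'}$. The function $A$ satisfies
\[
A'=\wp_{(0,0)},\qquad A(t+2\pi i)=A(t),\qquad A(t+2\pi i\tau)=A(t)+1 .
\]

For $\chi\ne0$, these properties determine $\wp_\chi$. For $\chi=0$, it is the Weierstrass function minus $E_2/12$. Hence the Laurent coefficients of $A$ and of all the $\wp_\chi$ lie in $\mathrm{QM}(N)$. Those of $A$ are invariant under $\mathrm{SL}_2(\Z)$. Those of $\wp_\chi$ are permuted according to
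\begin{equation}\label{E labels}
\mathbf S\colon(\theta,\theta')\mapsto(-\theta',\theta),\qquad
\mathbf T\colon(\theta,\theta')\mapsto(\theta,\theta'-\theta).
\end{equation}

\subsubsection{Traces of fields}
By Theorem \ref{T local}, $\mathcal Z_{L,L'}$ is the constant Fourier coefficient in $x_1,\ldots,x_k$ of the normalized supertrace $R$ of
\[
Y^L(T_{\gamma_1,d_1},x_1)\cdots Y^L(T_{\gamma_k,d_k},x_k).
\]
The coefficient is taken in the region
\[
\operatorname{Re}x_1<\cdots<\operatorname{Re}x_k<\operatorname{Re}x_1-\log|q|.
\]

By cyclicity, for $a\neq0$ the normalized supertrace of $p_a^\mu p_{-a}^\nu$ is
\[
\frac{\hbar\,a\,\eta^{\mu\nu}}{1-e^{-2\pi i\theta'_\mu}q^a}.
\]
So Wick's theorem writes each coefficient of $\hbar^gQ^\beta$ in $R$ as a finite sum over graphs on $k$ vertices. With $\chi_\mu=(\theta_\mu,\theta'_\mu)$, the factors are as follows.
\begin{itemize}
\item The $i$-th vertex carries a Taylor coefficient of $T_{\gamma_i,d_i}$ at $u=0$.
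\item An edge between $i<j$ carries $\hbar\eta^{\mu\nu}$ times a derivative of $\wp_{\chi_\mu}(x_i-x_j)$.
\item A loop carries $\hbar\eta^{\mu\nu}$ times a derivative at $0$ of $\wp_{\chi_\mu}(t)-1/t^2$.
\end{itemize}
For the loops, normal ordering subtracts \eqref{E propagator}, and $\Delta_L$ restores its regular part.

Thus $L$ and $L'$ enter only through the labels $\chi_\mu$. Also, by orbifold Riemann--Roch, the labels in each monomial of $T_{\gamma_i,d_i}$ add up to zero. So every term of $R$ is elliptic in every variable.

\subsubsection{Constant terms}
Consider polynomial expressions over $\mathrm{QM}(N)$ in the $A(x_i-x_j)$ and in the derivatives of the $\wp_\chi(x_i-x_j)$. Call such an expression \emph{balanced} if, in each monomial, the multipliers of the $\wp$-factors cancel in each variable. We have just seen that $R$ is balanced.

Let $f$ be balanced, with $k\ge2$, and put $Df=f|_{x_k\mapsto x_k+2\pi i\tau}-f$. The operator $D$ acts only by shifting factors $A$ by $\pm1$, so $D^jf=0$ for large $j$. With $A=A(x_k-x_1)$, put
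\[
\tilde f=\sum_{j\ge0}(-1)^j\binom{A+j}{j+1}D^jf .
\]
The sum defining $D\tilde f$ telescopes, and gives $D\tilde f=f$.

The contour of integration in $x_k$ and its translate by $2\pi i\tau$ bound a strip. Modulo $2\pi i$, the only poles in this strip are $x_1,\ldots,x_{k-1}$. So the constant Fourier coefficient of $f$ in $x_k$ is
\[
-\sum_{j<k}\operatorname{Res}_{x_k=x_j}\tilde f .
\]
Computing these residues from the Laurent expansions gives a balanced expression in $x_1,\ldots,x_{k-1}$.

After $k-1$ such steps we reach an element of $\mathrm{QM}(N)$. Each step commutes with letting $\mathbf S$ or $\mathbf T$ act on the coefficients and, by \eqref{E labels}, on the labels. Ages are additive modulo $\Z$. So on $R$, the substitutions \eqref{E labels} replace $(L,L')$ by $((L')^{-1},L)$ and by $(L,L^{-1}\otimes L')$. This proves the theorem. \qed

\begin{example}
Take $X$ and $L$ as in Example \ref{Ex vacuum}, with $k=1$, $\gamma_1=1$ and $d_1=0$. Put $G_2=-E_2/24$. Then $\mathcal Z_{L,\cO}=\hbar N^{-1}G_2(\tau/N)$ and $\mathcal Z_{\cO,L}=\hbar N\,G_2(N\tau)$. These are indeed exchanged by $\mathbf S$.
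\end{example}

\end{document}
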